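\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Usc}{\mathcal{U}_{\mathrm{sc}}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Magnetic inverse scattering by residues]{A residue proof of uniqueness in magnetic inverse scattering on surfaces with Euclidean ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pohjola and Tzou that, on a surface with sufficiently many Euclidean ends, the scattering matrix at one frequency determines a connection up to gauge and a potential. Both are obtained from residues, using only the leading term of one family of complex geometric optics solutions. The proof applies to Lipschitz connections and bounded potentials.
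\end{abstract}
\maketitle

\section{Introduction}

This article gives a simpler proof of the result of Pohjola and Tzou \cite{PT} on recovering the coefficients of $L_{X,V}=(d+iX)^*(d+iX)+V$ from its scattering matrix on a surface with Euclidean ends.

The case $X=0$ is due to Guillarmou, Salo and Tzou \cite{GST}, who brought Bukhgeim's holomorphic phases \cite{Bu} to this setting. For magnetic scattering in $\R^n$, $n\ge3$, see \cite{ER,PSU}. The magnetic boundary value problem in dimension two was solved in \cite{GT2,IUY}. For $X=0$ on bounded planar domains, uniqueness is now known for potentials in $L^p$, $p>1$ \cite{CW,Fe}. We know of no proof of the theorem of \cite{PT} other than the original one.

Let $(M_0,g_0)$ be a connected oriented Riemannian surface of genus $\mc G$ which consists of a compact part and $N$ ends isometric to $\{z\in\C:|z|>1\}$. Let $r\ge1$ be a smooth function equal to $|z|$ far out in the ends. Throughout, $X$ is a real $1$-form, $V$ is a function, and
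\begin{equation}\label{decay}
X\in e^{-\gamma r}W^{1,\infty},\qquad V\in e^{-\gamma r}L^\infty\qquad\text{for all }\gamma>0 .
\end{equation}
Fix $\la\in\R\setminus\{0\}$. A function $u$ has \emph{scattering asymptotics} if, in the ends,
\begin{equation}\label{asymp}
u-r^{-1/2}\big(e^{i\la r}f_++e^{-i\la r}f_-\big)\in L^2
\end{equation}
for some smooth functions $f_\pm$ on the $N$ circles at infinity. If also $u\in H^1_{\rm loc}$ and $(L_{X,V}-\la^2)u=0$, it is a \emph{scattering solution}. The scattering matrix $S_{X,V}(\la)$ is the map $f_+\mapsto f_-$ defined by these solutions. We use only its graph, the set of pairs $(f_+,f_-)$ which occur. This set makes sense for complex $V$ as well.

\begin{theorem}\label{main}
Let $N\ge\max(2\mc G+1,2)$ and let $(X_1,V_1)$, $(X_2,V_2)$ satisfy \eqref{decay}. If $S_{X_1,V_1}(\la)=S_{X_2,V_2}(\la)$, then $V_1=V_2$ and there is a function $\Theta$ with
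\[
|\Theta|=1,\qquad d\Theta/\Theta=i(X_1-X_2),\qquad \Theta\in1+e^{-\gamma r}W^{1,\infty}\ \text{ for all }\gamma>0 .
\]
\end{theorem}

The function $r$ differs from the distance to a fixed point by a bounded Lipschitz function. So this contains \cite[Theorem 1.1]{PT}, where $V_j$ is also assumed to be $C^{1,\beta}$ and $H^{3+\eps_0}$ replaces $W^{1,\infty}$ in \eqref{decay}. The factor $i$, omitted in that statement, is needed because $d\Theta/\Theta$ is imaginary.

Our approach starts from the harmonic function
\[
H_\tau(\zeta)=4\tau\Re\int_0^\zeta e^{\tau t^2}\,dt ,
\]
which for large $\tau$ behaves like $e^{\tau\zeta^2}/\zeta+e^{\tau\bar\zeta^2}/\bar\zeta$. It lets us construct complex geometric optics (CGO) solutions whose amplitudes have a pole at a critical point of the phase. Products of such solutions converge weakly to Cauchy kernels, the model being $e^{-\tau\zeta^2}H_\tau\to1/\zeta$. The coefficients therefore appear in the leading term of the integral identity, and a remainder of size $O(\tau^{-\eps})$, for any $\eps>0$, is negligible. In \cite{GST,PT} they appear through stationary phase, in a term of size $\tau^{-1}$, and all errors have to be $o(\tau^{-1})$.

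As a result we need no correction terms, no second type of CGO solution and no second integral identity. The other critical points of the phase may be degenerate, so no transversality argument is needed. A crude Carleman estimate, proved by integration by parts, replaces the semiclassical calculus. We also solve all $\dbar$-equations on the compactified surface and prove the density of scattering solutions with Fourier series. This removes the b-calculus, the continuation of the resolvent and the Paley--Wiener arguments. Beyond basic functional analysis and elliptic theory, we quote only Riemann--Roch, Serre duality and the asymptotics for the free Helmholtz equation in the plane.

Several ideas come from earlier work. Phases with simple poles at the ends, and Carleman estimates glued from local ones after convexifying the weight, are from \cite{GT1,GST}. The use of the holomorphic structure of a connection, and of orthogonality to holomorphic forms to compare two such structures, is from \cite{GT2,PT}. Sums of holomorphic and antiholomorphic exponentials occur in \cite{IUY}. The closest relatives of our solutions that we know are the type I solutions of \cite{PT}, which are defined by an oscillatory Cauchy integral. The passage from scattering solutions to growing solutions by density follows the plan of \cite{Me,UV}. We have not compared our argument with the method of \cite{Fe}, and claim no priority for it when $X=0$.

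Section \ref{sec_holo} contains the complex analysis and Section \ref{sec_ce} the Carleman estimate. In Section \ref{sec_scat} the hypothesis is turned into an integral identity. The CGO solutions are built in Section \ref{sec_cgo}. They give the gauge in Section \ref{sec_gauge} and the potential in Section \ref{sec_zero}.

\smallskip
\noindent\emph{Notation.} We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the complex \emph{bilinear} extension of the metric, and $\Delta=d^*d$. \emph{Rapidly decaying} means belonging to $e^{-\gamma r}L^\infty$ for all $\gamma$. We set
\[
P=L_{X,V}-\la^2=\Delta-\la^2-2i\langle X,d\,\cdot\,\rangle+i\,d^*X+|X|^2+V .
\]
Its transpose for the pairing $\int uv$ is $P^t=L_{-X,V}-\la^2$.

\section{Holomorphic functions and line bundles on a surface with Euclidean ends}\label{sec_holo}

\subsection{The compactified surface}
Adding a point $e_k$ to the $k$-th end, with coordinate $1/z$, gives a closed Riemann surface $M$. Put $D=e_1+\dots+e_N$. For a holomorphic line bundle $E$ over $M$, let $H^0(E)$ be its holomorphic sections and $\Gamma(E)$ its meromorphic sections with no pole in $M_0$. Write $E'=E^{-1}\otimes T^*_{1,0}M$, and let $\mc O$ be the trivial bundle. We use two classical facts (see \cite{Fo}; the Sobolev form of the second follows by elliptic regularity).

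\begin{itemize}
\item \emph{Riemann--Roch.} If $\deg E>2\mc G-2$, then $\dim H^0(E)=\deg E+1-\mc G$.
\item \emph{Serre duality.} If $\beta$ is a bounded $E$-valued $(0,1)$-form and $\int_M\beta\wedge\sigma=0$ for all $\sigma\in H^0(E')$, then $\beta=\dbar w$ for a section $w\in W^{1,4}\subset C^0$.
\end{itemize}

Let $A$ be an effective divisor in $M_0$. For large $n$, the dimensions of $H^0(E(nD+A))$ and $H^0(E(nD-A))$ differ by $2\deg A$. This gives \emph{interpolation}: truncated Laurent expansions at finitely many points of $M_0$ can be prescribed freely for a meromorphic section of $E$ with no other pole in $M_0$.

\subsection{Phases}
A \emph{phase} is a meromorphic function $\Phi$ on $M$ with a simple pole at every $e_k$ and no other pole. The assumption on $N$ is used only in the next lemma.

\begin{lemma}\label{phases}
(i) For each $q\in M_0$ there is a phase with $d\Phi(q)\neq0$.

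(ii) For all but finitely many $p\in M_0$ there is a phase equal to $\zeta^2$ in some holomorphic coordinate $\zeta$ centred at $p$.
\end{lemma}

\begin{proof}
Riemann--Roch applies to the divisors $D$, $D-e_k$, $D-q$ and $D-2q$. It shows that $\mc H=H^0(\mc O(D))$ has dimension $N+1-\mc G\ge3$. It also shows that being regular at $e_k$, or being critical at $q$, defines a proper subspace of $\mc H$. An element outside these $N+1$ subspaces satisfies (i).

For (ii), choose a phase $f$ and $h\in\mc H$ with $1,f,h$ linearly independent. The meromorphic function $\mu=dh/df$ is nonconstant, and it is finite at each $e_k$. For all but finitely many $p$ we have $df(p)\ne0$, $d\mu(p)\neq0$ and $\mu(p)\ne\mu(e_k)$ for all $k$. Put $\Phi=h-h(p)-\mu(p)(f-f(p))$. Then $\Phi(p)=0$, and $d\Phi=(\mu-\mu(p))\,df$ has a simple zero at $p$ and a double pole at each $e_k$.
\end{proof}

\subsection{The line bundle of a connection}
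By \eqref{decay}, $X$ extends to a Lipschitz form on $M$. Near any point of $M$, the Cauchy transform gives $\alpha\in C^{1,1/2}$ with $\dbar\alpha=-iX^{0,1}$. The functions $e^\alpha$ have holomorphic ratios, so they are the local frames of a holomorphic line bundle $E_X$ over $M$. Its sections are ordinary functions, its Cauchy--Riemann operator is $\dbar+iX^{0,1}$, and multiplication identifies $E_X\otimes E_{\tilde X}$ with $E_{X+\tilde X}$. Meromorphic sections of $E_X$ and their first derivatives grow at most polynomially in the ends.

In isothermal coordinates the operators $\partial_k^X=\partial_k+iX(\partial_k)$ satisfy
\[
(\partial^X_1)^2+(\partial^X_2)^2=(\partial^X_1-i\partial^X_2)(\partial^X_1+i\partial^X_2)+dX(\partial_1,\partial_2).
\]
Hence, for local holomorphic sections $a$ of $E_X$ and $b$ of $E_{-X}$,
\begin{equation}\label{Pa}
Pa=(V-\la^2-\star dX)\,a,\qquad P\bar b=(V-\la^2+\star dX)\,\bar b .
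\end{equation}

\subsection{A residue formula}

\begin{lemma}\label{residue}
Let $\beta$ be a bounded $E$-valued $(0,1)$-form on $M$ which is $O(r^{-n})$ for all $n$. Let $\Sigma\subset\Gamma(E')$ be a set of sections which is stable under multiplication by $\Gamma(\mc O)$ and has no common zero in $M_0$. Suppose that $\int\beta\wedge\sigma=0$ for all $\sigma\in\Sigma$. Then $\beta=\dbar w$ for a continuous section $w$ of $E$ which vanishes at every $e_k$, and
\begin{equation}\label{res}
\int_M\beta\wedge\sigma=-2\pi i\,w(p)\Res_p\sigma
\end{equation}
for every meromorphic section $\sigma$ of $E'$ whose only pole in $M_0$ is a simple pole at $p$.
\end{lemma}

\begin{proof}
We first show that $\Sigma$ spans $\Gamma(E')$. Take a nonzero $\sigma_1\in\Sigma$. Some linear combination $\sigma_2$ of elements of $\Sigma$ is nonzero at each of the finitely many zeros of $\sigma_1$ in $M_0$. Given $\sigma\in\Gamma(E')$, interpolation provides $c_2\in\Gamma(\mc O)$ agreeing with $\sigma/\sigma_2$ to high order at these zeros. Then $c_1=(\sigma-c_2\sigma_2)/\sigma_1$ lies in $\Gamma(\mc O)$, and $\sigma=c_1\sigma_1+c_2\sigma_2$.

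Thus $\beta$ annihilates $\Gamma(E')$. For every $n\geq1$, Serre duality for $E(-nD)$ gives a $W^{1,4}$ section $w_n$ of that bundle with $\dbar w_n=\beta$. For large $n$ the bundle has negative degree and so has no nonzero holomorphic section. Hence $w_n=w$ is independent of large $n$. For $\sigma$ as in \eqref{res}, the $(1,0)$-form $w\sigma$ is therefore $W^{1,4}_{\rm loc}$ on $M\setminus\{p\}$, with $d(w\sigma)=\beta\wedge\sigma$. Apply Stokes' formula outside a shrinking disc around $p$.
\end{proof}

\section{A Carleman Estimate and Solvability}\label{sec_ce}

Fix a phase $\Phi=\varphi+i\psi$. The function $(1+|\Phi|^2)^{1/2}$ is subharmonic, and strictly so away from the finitely many critical points of $\Phi$. Near each of these, add a small multiple of a compactly supported smooth function which is strictly subharmonic near that point. This gives a strictly subharmonic function $\rho>0$ which equals $(1+|\Phi|^2)^{1/2}$ outside a compact set. Note that $\rho$ is comparable to $r$, and that $d\varphi$, $d\rho$ and $\Delta\rho$ are bounded. Set
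\[
\ell=\tau\varphi+K\rho,\qquad
\|v\|_\ell^2=\int_{M_0}\rho^{-3}\big(|dv|^2+(1+|d\ell|^2)|v|^2\big).
\]

\begin{proposition}\label{carleman}
There are $K\ge1$ and $C$ such that $\|v\|_\ell\le C\|e^\ell Pe^{-\ell}v\|$ for all $\tau\ge2K$ and $v\in C_0^\infty(M_0)$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{local}
K\|v\|_\ell^2\le C\|e^\ell Pe^{-\ell}v\|^2+C\|v\|_\ell^2
\end{equation}
with $C$ independent of $K\ge1$ and $\tau\ge2K$, and then to take $K$ large. If $Q$ has order at most one and coefficients $O(\rho^{-3/2})$, then $\|e^\ell Qe^{-\ell}v\|\le C\|v\|_\ell$. So in proving \eqref{local} we may change $P$ by such a $Q$. We may also localize with a finite partition of unity whose differentials have compact support, since the commutators are of this type. Two cases remain. In each, $\nabla$ and $\nabla^2=\partial_1^2+\partial_2^2$ refer to a holomorphic coordinate whose flat metric is uniformly equivalent to $g_0$. The model operator is real in both cases, so we take $v$ real.

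\emph{Case 1: $v$ is supported in a relatively compact coordinate disc.} We may replace $P$ by $\nabla^2$. The operator $T=e^\ell(\partial_1+i\partial_2)e^{-\ell}$ satisfies $[T^*,T]=2\nabla^2\ell=2K\nabla^2\rho\ge cK$. This gives H\"ormander's inequality $\|Tw\|^2\ge cK\|w\|^2$ (cf.\ \cite{Ho}). Taking $w=e^\ell(\partial_1-i\partial_2)e^{-\ell}v$, we get
\[
\|e^\ell\nabla^2e^{-\ell}v\|^2\ge cK\int|\nabla v-v\nabla\ell|^2
=cK\int|\nabla v|^2+(|\nabla\ell|^2+\nabla^2\ell)v^2\ge c'K\|v\|_\ell^2 .
\]

\emph{Case 2: $v$ is supported far out in an end.} There $d\Phi/dz=c_0+O(|z|^{-2})$ with $c_0\ne0$, and we use $\Phi$ itself as the coordinate. Up to an operator $Q$ as above, $P=-|d\Phi/dz|^2(\nabla^2+\kappa)$ with $\kappa=\la^2/|c_0|^2$. The symmetric and antisymmetric parts of $e^\ell(\nabla^2+\kappa)e^{-\ell}$ are
\[
A=\nabla^2+|\nabla\ell|^2+\kappa,\qquad B=-2\nabla\ell\cdot\nabla-(\nabla^2\ell).
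\]
Writing $\ell''$ for the Hessian and integrating by parts,
\[
\|(A+B)v\|^2\ge2\int Av\,Bv=\int4\ell''(\nabla v,\nabla v)+\big(4\ell''(\nabla\ell,\nabla\ell)-\nabla^4\ell\big)v^2 .
\]
In this coordinate $\varphi$ is linear and $\rho=(1+|\Phi|^2)^{1/2}$. Hence $|\nabla\ell|\ge\tau-K\ge1$ and
\[
\ell''\ge K\rho^{-3}\,\mathrm{Id},\qquad
\nabla^4\ell=K(\rho^{-3}+6\rho^{-5}-15\rho^{-7})\le2K\rho^{-3}.
\]
The last integral is therefore at least $cK\|v\|_\ell^2$.
\end{proof}

From now on $K$ is the constant obtained by applying Proposition \ref{carleman} to $P^t$. Let $\delta$ be the minimum of $1$ and the distance to the critical set of $\Phi$.

\begin{proposition}\label{solve}
Suppose that $|g_\tau|\le Ce^{\tau\varphi}r^n/\delta$, with $C$ and $n$ independent of $\tau$. Then there is $\eps\in(0,1)$ such that, for $\tau\ge2K$, the equation $PR=g_\tau$ has a solution with
\[
\|e^{-\ell}R\|+\tau^{-1}\|e^{-\ell}dR\|=O(\tau^{-\eps}).
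\]
\end{proposition}

\begin{proof}
Increase $n\geq1$ so that $|d\varphi|\ge c\delta^n$. Since $d\rho$ is bounded, $1+|d\ell|\ge c\tau\delta^n$. Let $v\in C_0^\infty(M_0)$ and $0<t<1$. On $\{\delta<t\}$ the $L^{3/2}$ norm of $1/\delta$ is $O(t^{1/3})$, and the $L^3$ norm of $v$ is at most $C\|v\|_\ell$ by Sobolev's inequality. Using Cauchy--Schwarz on $\{\delta\ge t\}$, we obtain
\[
\Big|\int e^{-\ell}g_\tau v\Big|\le C\big(t^{1/3}+\tau^{-1}t^{-n-1}\big)\|v\|_\ell .
\]
Take $t=\tau^{-1/(n+2)}$ and $\eps=1/(3n+6)$. By Proposition \ref{carleman} the right side is at most $C\tau^{-\eps}\|e^\ell P^te^{-\ell}v\|$. The Hahn--Banach theorem then gives $y\in L^2$ with $\|y\|=O(\tau^{-\eps})$ and $e^{-\ell}Pe^\ell y=e^{-\ell}g_\tau$.

This equation has the form $(\Delta+\tau^2)y=e^{-\ell}g_\tau+d^*(F_1y)+F_0y$ with $|F_1|\le C\tau$ and $|F_0|\le C\tau^2$. Moreover $e^{-\ell}g_\tau$ is bounded in $L^{3/2}\subset H^{-1}$. So $y\in H^1$, and pairing with $\bar y$ gives $\|dy\|\le C(1+\tau\|y\|)$. Take $R=e^\ell y$.
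\end{proof}

\section{Scattering Solutions and an Integral Identity}\label{sec_scat}

Fix $\gamma>0$. Let $R_0$ be the outgoing right inverse of $\Delta-\la^2$ on $\C$, that is, convolution with the Hankel function $\frac i4H^{(1)}_0(|\la z|)$. It commutes with rotations. By the asymptotics of this kernel, $R_0$ is bounded from $e^{-\gamma|z|}L^2$ to $L^\infty$, and for $g\in e^{-\gamma|z|}L^2$
\[
R_0g-c\,|z|^{-1/2}e^{i|\la z|}\,\hat g\big(|\la|z/|z|\big)\in L^2
\]
with a constant $c$ (see \cite[Chapter 1]{Me}). Thus $R_0g$ has scattering asymptotics. So do the Bessel solutions $J_m(|\la z|)e^{im\theta}$, where $\theta=\arg z$.

\begin{proposition}\label{density}
Every solution $u\in e^{\gamma r}H^1$ of $Pu=0$ is a limit in $e^{\gamma r}H^1$ of scattering solutions.
\end{proposition}

\begin{proof}
Let $\mc F=e^{-\gamma r}L^2$ and $\mc U=\{v\in e^{\gamma r}L^2:(\Delta-\la^2)v\in\mc F\}$, with the graph norm. Let $\Usc\subset\mc U$ consist of the functions with scattering asymptotics. Elliptic estimates on unit balls embed $\mc U$ in $e^{\gamma r}H^2$. By Rellich's theorem, first order operators with rapidly decaying coefficients are compact from $e^{\gamma r}H^2$ to $\mc F$. In particular $P:\mc U\to\mc F$ is bounded. The equation shows that $u\in\mc U$.

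Choose a smooth partition of unity $1=\chi_0+\dots+\chi_N$, with $\chi_0$ compactly supported and $\chi_k$ supported far out in the $k$-th end. Choose cutoffs $\tilde\chi_k$ of the same kind with $\tilde\chi_k=1$ on the support of $\chi_k$.

\emph{Step 1: $\Usc$ is dense in $\mc U$.} Using the $\chi_k$, it suffices to approximate $v\in\mc U$ supported far out in one end. Regard $v$ as a function on $\C$, and let $v_n$ be the partial sums of its Fourier series in $\theta$. The weights are radial, so $v_n\to v$ in $\mc U$ by Parseval's formula. The function $v_n-R_0(\Delta-\la^2)v_n$ solves the Helmholtz equation on $\C$ and has finitely many angular modes. It is thus a finite combination of Bessel solutions, and $v_n\in\Usc$.

\emph{Step 2: correcting the approximations.} The operator
\[
G=\tilde\chi_0(\Delta+1)^{-1}\chi_0+\sum_{k=1}^N\tilde\chi_kR_0\chi_k
\]
is bounded from $\mc F$ to $\Usc$. The difference $PG-\mathrm{Id}$ is compact on $\mc F$, because it consists of first order operators with rapidly decaying coefficients applied to $(\Delta+1)^{-1}\chi_0$ and $R_0\chi_k$. So the subspace $PG\mc F$ of $P\Usc$ is closed and of finite codimension in $\mc F$. It follows that $P$ has a bounded right inverse $T:P\Usc\to\Usc$. Indeed, on $PG\mc F$ take $G$ composed with a bounded right inverse of $PG$, and on a finite-dimensional complement take any linear choice of preimages.

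Now let $u_n\in\Usc$ tend to $u$ in $\mc U$. Then $Pu_n\to0$ in $\mc F$, so the scattering solutions $u_n-TPu_n$ tend to $u$.
\end{proof}

Write $P_j=L_{X_j,V_j}-\la^2$ and $Y=X_1-X_2$.

\begin{proposition}\label{identity}
Assume that $S_{X_1,V_1}(\la)=S_{X_2,V_2}(\la)$. If $u_1,u_2\in e^{\gamma r}H^1$ for some $\gamma>0$ and $P_1u_1=P_2^tu_2=0$, then
\begin{equation}\label{intid}
\int_{M_0}i\langle Y,u_1du_2-u_2du_1\rangle+\big(|X_1|^2-|X_2|^2+V_1-V_2\big)u_1u_2=0 .
\end{equation}
\end{proposition}

\begin{proof}
The left side equals $\int u_2(P_1-P_2)u_1$ and is continuous on $e^{\gamma r}H^1\times e^{\gamma r}H^1$. By Proposition \ref{density} for $P_1$ and $P_2^t$, we may assume that $u_1$ and $u_2$ are scattering solutions.

By hypothesis there is a solution of $P_2\tilde u=0$ with $w=u_1-\tilde u\in L^2$. Then $P_2w=(P_2-P_1)u_1\in L^2$, so $w\in H^1$. Let $\chi_t=\chi(r/t)$, where $\chi\in C_0^\infty(-2,2)$ equals $1$ on $[0,1]$. Then
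\[
0=\int u_2P_2(\chi_tw)=\int\chi_tu_2(P_2-P_1)u_1+\int u_2[P_2,\chi_t]w .
\]
We have $\|[P_2,\chi_t]w\|=O(t^{-1})$, while $\|u_2\|_{L^2(r\le2t)}=O(t^{1/2})$ by \eqref{asymp}. Let $t\to\infty$.
\end{proof}

\section{CGO Solutions with Meromorphic Amplitudes}\label{sec_cgo}

\subsection{The model at a critical point}
For $\zeta\in\C\setminus\{0\}$ put $\varphi=\Re\zeta^2$ and
\[
H_\tau=4\tau\Re\int_0^\zeta e^{\tau t^2}dt,\qquad Z_\tau=H_\tau-2\Re\big(e^{\tau\zeta^2}/\zeta\big).
\]
Both functions are harmonic, $H_\tau$ is smooth at $0$, and
\begin{equation}\label{dH}
dH_\tau=4\tau\Re\big(e^{\tau\zeta^2}d\zeta\big),\qquad dZ_\tau=2\Re\big(e^{\tau\zeta^2}\zeta^{-2}d\zeta\big).
\end{equation}

\begin{lemma}\label{model}
We have $e^{-\tau\varphi}|Z_\tau|\le\pi/|\zeta|$ and $e^{-\tau\varphi}|H_\tau|\le2\pi\min(\tau|\zeta|,1/|\zeta|)$. Moreover $e^{-\tau\varphi}Z_\tau\to0$ pointwise as $\tau\to\infty$.
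\end{lemma}

\begin{proof}
Both functions vanish on the imaginary axis. Integrate \eqref{dH} along the shortest arc of the circle $|t|=|\zeta|$ from that axis to $\zeta$. This gives
\[
e^{-\tau\varphi}|Z_\tau|\le\frac{2I_\tau}{|\zeta|},\qquad e^{-\tau\varphi}|H_\tau|\le4\tau|\zeta|I_\tau,\qquad
I_\tau=\int_{\rm arc}e^{\tau(\varphi(t)-\varphi(\zeta))}\frac{|dt|}{|t|}.
\]
The arc has angle at most $\pi/2$, and $\varphi$ increases strictly along it. So $I_\tau\le\pi/2$ and $I_\tau\to0$. Finally, $|H_\tau|\le|Z_\tau|+2e^{\tau\varphi}/|\zeta|$.
\end{proof}

\subsection{Constructing the solutions}
Let $\Phi=\varphi+i\psi$ be a phase, and let $a$ and $b$ be meromorphic sections of $E_X$ and $E_{-X}$. We call the pair $(a,b)$
\begin{itemize}
\item \emph{regular} if $a$ and $b$ have no pole in $M_0$;
\item \emph{singular at $p$} if $p$ is their only pole in $M_0$ and, for some holomorphic coordinate $\zeta$ centred at $p$, we have $\Phi=\zeta^2$ and $(\zeta a)(p)=(\zeta b)(p)=1$.
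\end{itemize}
By interpolation, singular pairs exist for every coordinate $\zeta$ with $\Phi=\zeta^2$.

\begin{proposition}\label{cgo}
Let $(a,b)$ be regular or singular. For large $\tau$ there is a solution of $Pu=0$, lying in $e^{\gamma r}H^1$ for some $\gamma=\gamma(\tau)$, such that
\[
u=e^{\tau\Phi}a+\ov{e^{\tau\Phi}b}+e^{\tau\varphi}s,\qquad
\tau^{-1}du=e^{\tau\Phi}a\,d\Phi+\ov{e^{\tau\Phi}b\,d\Phi}+e^{\tau\varphi}\eta,
\]
where, for some $\eps>0$,
\[
\|e^{-K\rho}e^{-\tau\varphi}u\|=O(\sqrt{\log\tau}),\qquad \|e^{-K\rho}\eta\|=O(\tau^{-\eps}),\qquad \|e^{-2K\rho}s\|_{L^1}\to0 .
\]
For a regular pair we also have $\|e^{-K\rho}s\|=O(\tau^{-\eps})$.
\end{proposition}

\begin{proof}
Suppose that the pair is singular at $p$. Choose a smooth complex-valued $\chi$, compactly supported in the chart, with $\chi(p)=1$ and $d\chi(p)=-iX(p)$. Put $a'=a-\chi/\zeta$, $b'=b-\bar\chi/\zeta$ and
\begin{equation}\label{u0}
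u_0=e^{\tau\Phi}a+\ov{e^{\tau\Phi}b}+\chi Z_\tau=e^{\tau\Phi}a'+\ov{e^{\tau\Phi}b'}+\chi H_\tau .
\end{equation}
Near $p$, $\zeta a$ is a holomorphic section of $E_X$. So $\zeta a-\chi$ is $C^{1,1/2}$ and vanishes at $p$ together with its $\dbar$-derivative. It therefore equals $c\zeta+h$, with $c$ constant, $h=O(|\zeta|^{3/2})$ and $dh=O(|\zeta|^{1/2})$. Hence $a'$ is bounded near $p$ and $da'=O(|\zeta|^{-1/2})$. The same holds for $b'$. Thus $a'$, $b'$ and $u_0$ belong to $H^1_{\rm loc}(M_0)$.

Away from $p$ we compute $Pu_0$ from the first expression in \eqref{u0}, using \eqref{Pa} for the first two terms and
\[
P(\chi Z_\tau)=Z_\tau P\chi-2\langle d\chi+iX\chi,dZ_\tau\rangle .
\]
Since $d\chi+iX\chi=O(|\zeta|)$, \eqref{dH} and Lemma \ref{model} give $|Pu_0|\le Ce^{\tau\varphi}r^n/\delta$ on $M_0\setminus\{p\}$ for some $n$. There is no additional term at $p$. Indeed, both this function and the distribution $Pu_0$ lie in $H^{-1}_{\rm loc}$, and in dimension two no nonzero element of $H^{-1}_{\rm loc}$ is supported at a point.

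Let $R$ solve $PR=-Pu_0$ as in Proposition \ref{solve}, and set $u=u_0+R$. The two expressions in \eqref{u0}, together with \eqref{dH}, give
\[
e^{\tau\varphi}s=\chi Z_\tau+R,\qquad
\tau e^{\tau\varphi}\eta=e^{\tau\Phi}da'+\ov{e^{\tau\Phi}db'}+H_\tau\,d\chi+dR .
\]
By Lemma \ref{model}, the $L^2$ norm of $e^{-\tau\varphi}H_\tau$ on the support of $\chi$ is $O(\sqrt{\log\tau})$, and $\chi e^{-\tau\varphi}Z_\tau\to0$ in $L^1$ by dominated convergence. The three estimates follow. For a regular pair the same proof applies with $\chi=0$, and then $s=e^{-\tau\varphi}R$.
\end{proof}

\subsection{Limits of products}
Let $u_1$ be the solution of $P_1u_1=0$ given by Proposition \ref{cgo} for the phase $\Phi$ and a pair $(a_1,b_1)$. Let $u_2$ be the solution of $P_2^tu_2=0$ for the phase $-\Phi$ and a pair $(a_2,b_2)$. Thus $a_1,b_1,a_2,b_2$ are sections of $E_{X_1},E_{-X_1},E_{-X_2},E_{X_2}$ respectively. The forms
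\[
\sigma_+=a_1a_2\,d\Phi,\qquad\sigma_-=b_1b_2\,d\Phi
\]
are meromorphic sections of $E_{\pm Y}\otimes T^*_{1,0}M$. Write $\rightharpoonup$ for convergence, as $\tau\to\infty$, of the integrals against every rapidly decaying function or $1$-form.

\begin{cor}\label{products}
We have
\[
\tau^{-1}u_2\,du_1\rightharpoonup\sigma_++\ov{\sigma_-},\qquad
\tau^{-1}u_1\,du_2\rightharpoonup-\sigma_+-\ov{\sigma_-},\qquad
\tau^{-1}u_1u_2\rightharpoonup0 .
\]
If $(a_2,b_2)$ is regular, then $u_1u_2\rightharpoonup a_1a_2+\ov{b_1b_2}$.
\end{cor}

\begin{proof}
Write $\tau^{-1}e^{-\tau\varphi}du_1=W+\eta_1$ and $e^{\tau\varphi}u_2=U+s_2$, where
\[
W=e^{i\tau\psi}a_1d\Phi+e^{-i\tau\psi}\,\ov{b_1d\Phi},\qquad U=e^{-i\tau\psi}a_2+e^{i\tau\psi}\,\ov{b_2}.
\]
Then $\tau^{-1}u_2du_1=(e^{\tau\varphi}u_2)\eta_1+s_2W+UW$. The first term contributes $O(\tau^{-\eps}\sqrt{\log\tau})$. The zero of $d\Phi$ cancels any pole of $a_1,b_1$ in $M_0$, so $|W|\le Cr^n$ and the second term contributes $o(1)$. The third term is $\sigma_++\ov{\sigma_-}$ plus terms $e^{\pm2i\tau\psi}F$, with $F$ independent of $\tau$, locally integrable and of polynomial growth. Since $d\psi\ne0$ outside a finite set, these tend weakly to zero by the Riemann--Lebesgue lemma.

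This proves the first limit. The second follows by symmetry, and the third from the $O(\sqrt{\log\tau})$ bounds. If $(a_2,b_2)$ is regular, then $U$ and $s_2$ satisfy the bounds just used for $W$ and $\eta_1$, so the same argument applies to $u_1u_2=(e^{-\tau\varphi}u_1)(U+s_2)$.
\end{proof}

\section{Gauge Equivalence}\label{sec_gauge}

We now prove the part of Theorem \ref{main} which concerns the connections.

\begin{proposition}\label{gauge}
Under the hypotheses of Theorem \ref{main}, there is a function $\Theta$ with $|\Theta|=1$ and $d\Theta=iY\Theta$, such that $\Theta-1$ and $d\Theta$ decay rapidly.
\end{proposition}

\begin{proof}
Insert the solutions of Corollary \ref{products} into \eqref{intid}, divide by $\tau$ and let $\tau\to\infty$. This gives $\int\langle Y,\sigma_++\ov{\sigma_-}\rangle=0$. Since $Y$ is real and $\star\sigma_\pm=-i\sigma_\pm$, this says that
\begin{equation}\label{limit}
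\int Y\wedge\sigma_+=\ov{\int Y\wedge\sigma_-}\,.
\end{equation}

First use regular pairs, with $b_1=b_2=0$ or with $a_1=a_2=0$. We find that $\int Y\wedge\sigma_\pm=0$ for all phases and all amplitudes without poles in $M_0$. For either sign, this set of forms $\sigma_\pm$ is stable under multiplication by $\Gamma(\mc O)$. It has no common zero in $M_0$, by interpolation and Lemma \ref{phases}(i). So Lemma \ref{residue} applies with $E=E_{\mp Y}$ and $\beta=\pm iY^{0,1}$. It gives continuous functions $w_\pm$ on $M$ which satisfy \eqref{res} and
\begin{equation}\label{wpm}
\dbar w_\pm=\pm iY^{0,1}(1+w_\pm),\qquad w_\pm(e_k)=0 .
\end{equation}

Next take $p$, $\Phi$ and $\zeta$ from Lemma \ref{phases}(ii), and let both pairs be singular at $p$. Since $-\Phi=(i\zeta)^2$, we can take $a_1,b_1\sim1/\zeta$ and $a_2,b_2\sim1/(i\zeta)$. Both $\sigma_+$ and $\sigma_-$ then have a simple pole at $p$ with residue $-2i$, and \eqref{res} gives
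\[
\int Y\wedge\sigma_\pm=\pm4\pi i\,w_\pm(p).
\]
Now \eqref{limit} reads $w_+(p)=\ov{w_-(p)}$. This holds for all but finitely many $p$, and so everywhere by continuity.

Put $\Theta=1+w_+=1+\ov{w_-}$. The two equations in \eqref{wpm} become $\dbar\Theta=iY^{0,1}\Theta$ and $\partial\Theta=iY^{1,0}\Theta$. Hence $d\Theta=iY\Theta$. As $Y$ is real, $|\Theta|$ is constant, and the constant is $1$ because $\Theta(e_k)=1$. Thus $d\Theta$ decays rapidly. Integrating it along rays to infinity shows that $\Theta-1$ does too.
\end{proof}

\section{Determining the Potential}\label{sec_zero}

The remaining assertion of Theorem \ref{main} follows from the same solutions.

\begin{proposition}\label{potential}
Under the hypotheses of Theorem \ref{main}, $V_1=V_2$.
\end{proposition}

\begin{proof}
By Proposition \ref{gauge}, $L_{X_2,V_2}\Theta=\Theta L_{X_1,V_2}$, and multiplication by $\Theta^{\pm1}$ does not change the functions $f_\pm$ in \eqref{asymp}. Hence $S_{X_1,V_2}(\la)=S_{X_2,V_2}(\la)$, and we may assume that $X_1=X_2$. Then \eqref{intid} becomes $\int(V_1-V_2)u_1u_2=0$. Take the second pair regular, with $b_2=0$. Corollary \ref{products} gives
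\begin{equation}\label{Vid}
\int_{M_0}(V_1-V_2)\,a_1a_2=0,
\end{equation}
whether $(a_1,b_1)$ is regular or singular.

Regard $\beta=(V_1-V_2)\,\mathrm{dvol}_{g_0}$ as a $(0,1)$-form with values in $E=T^*_{1,0}M$, so that $E'=\mc O$. The products $a_1a_2$ coming from regular pairs form a subset of $\Gamma(\mc O)$ which is stable under multiplication by $\Gamma(\mc O)$ and has no common zero in $M_0$. By Lemma \ref{residue}, $\beta=\dbar w$ for a continuous $w$ which satisfies \eqref{res}.

Finally, let $p$ be as in Lemma \ref{phases}(ii). Take $(a_1,b_1)$ singular at $p$, and take $a_2(p)\neq0$. Then $a_1a_2$ has a simple pole at $p$ with nonzero residue, so \eqref{res} and \eqref{Vid} give $w(p)=0$. By continuity $w=0$ everywhere, and therefore $\beta=0$.
\end{proof}

Propositions \ref{gauge} and \ref{potential} together prove Theorem \ref{main}.

\end{document}
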